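# A short proof of Dobrinen's Galvin–Prikry theorem for the Rado graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrinen proved that Borel sets of copies of the Rado graph with the same strong similarity type as the ambient graph are completely Ramsey. We deduce this from one application of Milliken's classical theorem on strong subtrees, using a three-line recursion and one lemma. No Ramsey theory for trees with coding nodes has to be developed. An optional appendix proves the required case of Milliken's theorem from first principles, including the Halpern–Läuchli theorem.

## 1. Introduction

### The theorem

Let $2^{<\omega}$ be the set of finite binary words. We write $st$ for concatenation, $|s|$ for length, and $s\subseteq t$ when $t$ extends $s$.

Fix a Rado graph $\mathbb R$ with vertex set $\omega$. The *coding node* $c_n\in 2^n$ is defined by $c_n(m)=1$ if and only if $m$ is adjacent to $n$. The extension property of the Rado graph gives the only fact about $\mathbb R$ that we use:

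$$\text{every word is extended by some coding node.}\tag{1}$$

An *embedding* is a map $f:2^{<\omega}\to2^{<\omega}$ for which there are *levels* $\ell_0<\ell_1<\cdots$ such that, for all $n$, all $s\in2^n$ and all $i\in\{0,1\}$,

$$|f(s)|=\ell_n,\qquad f(s)i\subseteq f(si),\qquad f(c_n)=c_{\ell_n}.$$

The first two conditions give

$$f(t){\restriction}\ell_n=f(t{\restriction}n)\quad\text{and}\quad f(t)(\ell_n)=t(n)\qquad(n<|t|).\tag{2}$$

Thus embeddings are the injections that preserve meets, relative lengths, lexicographic order, passing numbers and coding nodes. These are exactly the *strong similarity embeddings* of [D1, §3], and their ranges are the *strong Rado coding trees*.

The set $V(f)=\{\ell_n:n<\omega\}$ induces a copy of $\mathbb R$. Identifying induced subgraphs with their vertex sets, Dobrinen's space is

$$\mathcal R(\mathbb R)=\{V(f): f\text{ is an embedding}\}\subseteq[\omega]^\omega,$$

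with the usual metric topology. For a finite set $F$ and $X\in\mathcal R(\mathbb R)$, let $[F,X]$ be the set of all $Y\in\mathcal R(\mathbb R)$ such that $Y\subseteq X$ and $F$ is an initial segment of $Y$.

**Main Theorem** (Dobrinen [D1]). *Every Borel set $\mathcal X\subseteq\mathcal R(\mathbb R)$ is completely Ramsey. That is, every nonempty $[F,X]$ contains some $Y$ such that $[F,Y]\subseteq\mathcal X$ or $[F,Y]\cap\mathcal X=\emptyset$.*

The case $F=\emptyset$ is the "in particular" clause of the theorem in [D1].

### Previous work

Dobrinen's proof has two substantial parts. The first is a pigeonhole principle for coding trees, proved by Harrington's method using forcing and the Erdős–Rado theorem. The second is a modified Galvin–Prikry argument. The modification is needed because the space fails Todorcevic's amalgamation axiom A.3(2) from [T].

Later work treats related spaces of copies.

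- Dobrinen [D2] extended the method to structures with the property SDAP$^+$.
- Dobrinen and Zucker [DZ] treated Souslin-measurable colourings for finitely constrained binary free amalgamation classes. They prove an abstract Ramsey theorem under a weakened amalgamation axiom. Their pigeonhole principle again uses Harrington's method.
- Todorčević and Unger [TU] derived pigeonhole principles for copies of the rationals from the ordinary Halpern–Läuchli theorem, and indicated how to do the same for the Rado graph. For the amalgamation problem in the Rado case they refer to [DZ] and related work.

Each of these approaches proves a pigeonhole principle adapted to the space of copies, and then has to deal with amalgamation.

### What is new

We remove both steps. We group the levels of $2^{<\omega}$ into long blocks, obtaining a finitely branching tree $W$. To each strong subtree $S$ of $W$ we continuously assign an embedding $f_S$, in such a way that

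> every subcopy of $V(f_S)$ in $\mathcal R(\mathbb R)$ equals $V(f_{S'})$ for some strong subtree $S'\subseteq S$.

The same construction works over a fixed initial segment (Lemma 3). The Main Theorem then follows at once from Milliken's 1981 theorem, which involves neither graphs nor coding nodes.

To my knowledge this reduction is new. Indeed, [D1, §2.1] argues that Milliken's theorem is insufficient, because a homogeneous strong subtree may miss the nodes that code the given graph. We avoid that obstacle by not looking for coding nodes inside $S$. We produce them by appending suffixes to nodes of $S$.

Several ingredients have precedents. Enclosing an object in a strong subtree is the classical envelope method; see [S] and [T, Chapter 6]. Kurilić and Todorčević [KT] used strong subtrees of a finitely branching tree to study the Rado graph. Moving a tuple to a level determined by one of its coordinates appears, for a single pigeonhole step, in [TU, Claim 1.14]. Transfer of Ramsey properties along maps is studied in general in [UY].

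## 2. Preliminaries

### Milliken's theorem

A *tree* means a rooted, finitely branching tree of height $\omega$ without maximal nodes. Its $j$-th level is written $W(j)$. The words "extends" and "above" allow equality.

A *strong subtree* of $W$ is a set $S=\bigcup_m S(m)$ such that:

- $S(m)\subseteq W(j_m)$ for some $j_0<j_1<\cdots$, and $S(0)$ is a single node;
- $S(m+1)$ consists of exactly one extension of each immediate $W$-successor of each node of $S(m)$.

Let $r_m(S)$ be the union of the first $m$ levels of $S$. A *stem* is a set $a$ of the form $r_m(S)$, and we put $|a|=m$. Let $[a,S]$ be the set of strong subtrees $S'\subseteq S$ with $r_{|a|}(S')=a$. It is nonempty exactly when $a\subseteq S$. The sets $[a,W]$ generate the usual metric topology on the set of strong subtrees.

**Theorem 1** (Milliken [M]; see also [T, Chapter 6]). *Let $\mathcal Z$ be a Borel set of strong subtrees of a tree $W$. Every nonempty $[a,S]$ contains some $S'$ such that $[a,S']\subseteq\mathcal Z$ or $[a,S']\cap\mathcal Z=\emptyset$.*

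The branching of $W$ need not be bounded, and in our application it is not.

### Subcopies are compositions

Embeddings are closed under composition. Give the set $\mathcal E$ of embeddings the topology of pointwise convergence, and put

$$\mathcal E_k=\{g\in\mathcal E: g(s)=s\text{ whenever }|s|<k\}.$$

By (2), $g\in\mathcal E_k$ exactly when the first $k$ levels of $g$ are $0,\dots,k-1$.

**Lemma 2.** *If $F$ consists of the first $k$ elements of $V(f)$, then $[F,V(f)]=\{V(f\circ g):g\in\mathcal E_k\}$.*

*Proof.* The inclusion $\supseteq$ is immediate. Conversely, let $V(h)\in[F,V(f)]$. Given a word $s$, use (1) to choose $c_n\supseteq s$. The coding node $h(c_n)$ has length in $V(f)$, so it lies in the range of $f$. Its initial segment $h(s)$ also has length in $V(f)$, so by (2) it too lies in the range of $f$.

Hence $g=f^{-1}\circ h$ is defined. It satisfies the first two conditions for an embedding by (2), and it sends coding nodes to coding nodes. Since $h$ and $f$ have the same first $k$ levels, $g\in\mathcal E_k$. ∎

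## 3. Proof of the Main Theorem

Fix $k<\omega$.

**The tree.** By (1), choose for every word $w$ a word $\sigma(w)$ such that $w\sigma(w)$ is a coding node. Choose $n_0<n_1<\cdots$ with $n_j=j$ for $j\le k$ and

$$n_{j+1}>n_j+|\sigma(w)|\qquad\text{for all }j\ge k\text{ and }w\in2^{n_j}.\tag{3}$$

Let $W=\bigcup_j2^{n_j}$, ordered by extension. For a word $u$, let $\overline u$ be the shortest node of $W$ of the form $u0\cdots0$, where no zeros are added if $u\in W$. Let $\mathcal S_k=[2^{<k},W]$, the set of strong subtrees that have the same first $k$ levels as $W$.

**The map.** Let $S\in\mathcal S_k$. Put $f(s)=s$ for $|s|<k$. For $m\ge k$ and $s\in2^m$, define a node $p(s)\in S(m)$ and a word $f(s)$ by recursion on $m$:

$$
\begin{aligned}
&\text{(R1)}& p(s)&=\text{the node of }S(k)\text{ extending }s,\quad\text{if }m=k;\\
&\text{(R2)}& f(s)&=p(s)\,\sigma(p(c_m));\\
&\text{(R3)}& p(si)&=\text{the node of }S(m+1)\text{ extending }\overline{f(s)i}.
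\end{aligned}
$$

Rule (R2) appends one common suffix to all the nodes $p(s)$, $s\in2^m$, chosen to turn $p(c_m)$ into a coding node.

Rule (R3) is well defined. Indeed, $|p(s)|=|p(c_m)|=n_j$ for some $j\ge k$, so (3) gives $n_j<|f(s)i|\le n_{j+1}$. Therefore

$$\overline{f(s)i}\ \text{ is an immediate $W$-successor of }p(s).\tag{4}$$

Write $p_S$ and $f_S$ for these maps. The length of $f_S(s)$ depends only on $|s|$, we have $f_S(s)i\subseteq f_S(si)$, and each $f_S(c_m)$ is a coding node. So $f_S\in\mathcal E_k$. Also, $p_S$ preserves $\subseteq$. The map $S\mapsto f_S$ is continuous, because $f_S{\restriction}2^m$ depends only on $r_{m+1}(S)$.

**Lemma 3.** *For every $S\in\mathcal S_k$ and $g\in\mathcal E_k$ there is $S'\in\mathcal S_k$ with $S'\subseteq S$ and $f_{S'}=f_S\circ g$.*

*Proof.* Write $p=p_S$ and $f=f_S$. Let $\ell_0<\ell_1<\cdots$ be the levels of $g$. For $m\ge k$ and $s\in2^m$, put $q(s)=p(g(s))\in S(\ell_m)$. Then:

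**(a)** If $m=k$, then $s\subseteq q(s)$. Indeed, $s\subseteq g(s)$, so $s\subseteq p(s)\subseteq p(g(s))$.

**(b)** $f(g(s))=q(s)\,\sigma(q(c_m))$. This is (R2) at the word $g(s)$, because $g(c_m)=c_{\ell_m}$.

**(c)** $\overline{f(g(s))i}\subseteq q(si)$. Indeed, (R3) gives $\overline{f(g(s))i}\subseteq p(g(s)i)\subseteq p(g(si))$.

We build $S'$ level by level, keeping $q[2^m]\subseteq S'(m)\subseteq S(\ell_m)$ for $m\ge k$. Put $S'(m)=2^m$ for $m<k$, and $S'(k)=q[2^k]$. By (a), these levels form a stem.

Suppose $S'(m)$ has been built, where $m\ge k$. The words $\overline{f(g(s))i}$, for $s\in2^m$ and $i\in\{0,1\}$, are pairwise distinct because $f\circ g$ is an embedding. By (4), they are immediate $W$-successors of nodes of $S'(m)$. Above $\overline{f(g(s))i}$ choose the node $q(si)$, as (c) allows. Above every other immediate $W$-successor of a node of $S'(m)$ choose any node of $S(\ell_{m+1})$. Such a node exists because $S$ is strong. The chosen nodes form $S'(m+1)$.

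Now (a), (b) and (c) say that the pair $(q,f\circ g)$ satisfies (R1), (R2) and (R3) for $S'$. Also, $f\circ g$ is the identity on $2^{<k}$. Hence $f_{S'}=f\circ g$. ∎

**Conclusion.** Let $\mathcal X$ be Borel and $[F,X]\ne\emptyset$. Put $k=|F|$, and fix an embedding $e$ with $V(e)\in[F,X]$. The map $S\mapsto V(e\circ f_S)$ is continuous, so

$$\mathcal Z=\{S\in\mathcal S_k: V(e\circ f_S)\in\mathcal X\}$$

is Borel. By Theorem 1 there is $S\in\mathcal S_k$ such that $[2^{<k},S]$ is contained in $\mathcal Z$ or disjoint from it.

Put $Y=V(e\circ f_S)$. Then $Y\in[F,X]$, and Lemmas 2 and 3 give

$$[F,Y]=\{V(e\circ f_S\circ g):g\in\mathcal E_k\}\subseteq\{V(e\circ f_{S'}):S'\in[2^{<k},S]\}.$$

So $[F,Y]$ is contained in $\mathcal X$ or disjoint from it. ∎

## 4. Two strengthenings with the same proof

**Souslin-measurable sets.** Milliken's theorem also holds for Souslin-measurable sets, and in particular for analytic sets [M], [T]. These classes are closed under continuous preimages. The proof above therefore gives the Main Theorem for them without change. Compare the results of [DZ] for spaces of diary embeddings.

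**The property CR$^*$.** On the way to the Main Theorem, [D1, §5] shows that Borel sets have a stronger property, called CR$^*$. After identifying the ambient coding tree with $2^{<\omega}$ by an embedding, this amounts to the following statement.

**Proposition 4.** *Let $\beta:2^k\to2^d$ be injective, and let*
$$\mathcal E[\beta]=\{g\in\mathcal E:\beta(s)\subseteq g(s)\text{ for all }s\in2^k\}.$$
*For every Borel $\mathcal Y\subseteq\mathcal E$ there is $h\in\mathcal E_d$ such that $h\circ\mathcal E[\beta]$ is contained in $\mathcal Y$ or disjoint from it.*

*Proof.* Assume $\mathcal E[\beta]\neq\emptyset$. For $g\in\mathcal E[\beta]$ and $|s|<k$, the word $g(s)$ is the meet of the words $\beta(t)$ with $s\subseteq t\in2^k$. So it has length less than $d$ and does not depend on $g$.

Construct $W$ and $f_S$ with $d$ in place of $k$. For $S\in\mathcal S_d$, define a second embedding $f^\beta_S$ as follows. On $2^{<k}$ it takes the common values just described. For $s\in2^k$, let $p(s)$ be the node of $S(d)$ extending $\beta(s)$. Then continue by (R2) and (R3), with $S(m+1+d-k)$ in place of $S(m+1)$.

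For $g\in\mathcal E[\beta]$, repeat the proof of Lemma 3 with $q=p_S\circ g$. Item (a) becomes $\beta(s)\subseteq q(s)$, while (b) and (c) are unchanged. Start from $r_d(S')=2^{<d}$. Let $S'(d)$ consist of $q[2^k]$ and one node of $S(\ell_k)$ above each word of $2^d$ outside the range of $\beta$. Build the later levels as before. This gives $S'\in[2^{<d},S]$ with $f^\beta_{S'}=f_S\circ g$.

Now apply Theorem 1 to $\{S\in\mathcal S_d:f^\beta_S\in\mathcal Y\}$, and take $h=f_S$ for the resulting $S$. ∎

## Appendix. Theorem 1 from first principles

Theorem 1 is classical. We include a proof to show that the whole argument remains short and elementary when nothing is quoted. Part A proves the Halpern–Läuchli theorem [HL] by induction on the dimension, in the spirit of the dense-set proofs in [AFK] and [T, Chapter 3]. Part B is the standard argument of Galvin–Prikry [GP] and Ellentuck [E].

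### A. The Halpern–Läuchli theorem

"Almost all" means all but finitely many. Fix trees $T_1,\dots,T_d$.

A *grid* $G$ is a sequence of products $G(n)=G_1(n)\times\dots\times G_d(n)$ with $G_i(n)\subseteq T_i$, indexed by an infinite set $N(G)\subseteq\omega$. We require that each node of $T_i$ has an extension in $G_i(n)$ for almost all $n\in N(G)$. Write $H\le G$ if almost all $n\in N(H)$ satisfy $n\in N(G)$ and $H(n)\subseteq G(n)$.

Every sequence of grids $G^0\ge G^1\ge\cdots$ has a lower bound $H$. To see this, enumerate each tree and put $H(m_j)=G^j(m_j)$ for suitable $m_0<m_1<\cdots$. Take $m_j\in N(G^j)$ so large that $G^j(m_j)\subseteq G^i(m_j)$ for all $i\le j$, and each factor of $G^j(m_j)$ contains extensions of the first $j$ nodes of its tree.

**Lemma 5.** *Given colourings $\chi_n:\prod_iT_i\to2$, for $n<\omega$, and a grid $G$, there are $H\le G$, $t\in\prod_iT_i$ and $\varepsilon<2$ with the following property. For almost all $n\in N(H)$, we have $\chi_n(x)=\varepsilon$ for every $x\in H(n)$ that lies coordinatewise above $t$.*

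*Proof.* For $d=0$ this is the pigeonhole principle. Assume it for $d$, and write the given $(d+1)$-dimensional grid as $G(n)\times Y(n)$.

Consider pairs $(H,u)$ with $H\le G$ and $u\in T_{d+1}$. Put $(H',u')\le(H,u)$ if $H'\le H$ and $u'$ extends $u$. Call $(H,u)$ *$(t,\varepsilon)$-good* if, for almost all $n\in N(H)$, some $y\in Y(n)$ above $u$ satisfies

$$\chi_n(x,y)=\varepsilon\quad\text{for all }x\in H(n)\text{ above }t.\tag{5}$$

Goodness is preserved when $H$ is replaced by a smaller grid.

*Claim. There are $t$, $\varepsilon$ and $(K,u)$ such that for every $(K',u')\le(K,u)$ some $H\le K'$ makes $(H,u')$ $(t,\varepsilon)$-good.*

Suppose not. Enumerate all pairs $(t,\varepsilon)$ as $(t_j,\varepsilon_j)$, $j<\omega$. Choose $(K^0,u_0)\ge(K^1,u_1)\ge\cdots$ so that no $H\le K^j$ makes $(H,u_j)$ $(t_j,\varepsilon_j)$-good.

Let $y_n\in Y(n)$ extend $u_j$ for the largest possible $j\le n$; if there is no such node, let $y_n\in T_{d+1}$ be arbitrary. For each $j$, the node $y_n$ then lies in $Y(n)$ and extends $u_j$ for almost all $n\in N(G)$. Apply the induction hypothesis to the colourings $\chi_n(\cdot,y_n)$ and a lower bound of the grids $K^j$. We obtain an index $j$ and a grid $H\le K^j$ such that $(H,u_j)$ is $(t_j,\varepsilon_j)$-good. This contradiction proves the claim.

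Apply the claim successively to the countably many nodes $v$ above $u$, shrinking the grid each time. Let $H$ be a lower bound of the resulting sequence, with $N(H)\subseteq N(G)$. Then $(H,v)$ is $(t,\varepsilon)$-good for every $v$ above $u$.

For $n\in N(H)$, let $Y'(n)$ consist of those $y\in Y(n)$ that satisfy (5) or are not above $u$. Every node of $T_{d+1}$ has an extension in almost all $Y'(n)$. For nodes comparable with $u$ this follows from goodness, and for the other nodes it is inherited from $Y(n)$. So the grid $H(n)\times Y'(n)$, the tuple $(t,u)$ and the colour $\varepsilon$ are as required. ∎

**Corollary 6** (Halpern–Läuchli). *For every colouring $\chi:\bigcup_n\prod_iT_i(n)\to2$ there are strong subtrees $S_i\subseteq T_i$, occupying the same levels, such that $\chi$ is constant on $\bigcup_m\prod_iS_i(m)$.*

*Proof.* Apply Lemma 5 to the grid $G(n)=\prod_iT_i(n)$, with each $\chi_n$ extending $\chi$. For a large $n\in N(H)$, choose the root of each $S_i$ in $H_i(n)$ above $t_i$. Given the levels $S_i(m)$, take $n\in N(H)$ so large that, for every $i$, each immediate successor of a node of $S_i(m)$ has an extension in $H_i(n)$. Choose one such extension for each successor to form $S_i(m+1)$. ∎

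### B. Borel sets of strong subtrees

For stems, write $a\sqsubseteq b$ if $a$ consists of the first $|a|$ levels of $b$. All trees below are strong subtrees of $W$.

**Lemma 7** (Fusion). *Let $a\subseteq S$ be a stem. For each stem $b$, let $P_b$ be a property of sets of trees that passes to subsets. Suppose that whenever $a\sqsubseteq b\subseteq U\subseteq S$, there is $U'\in[b,U]$ such that $[b,U']$ has $P_b$. Then there is $S^*\in[a,S]$ such that $[b,S^*]$ has $P_b$ whenever $a\sqsubseteq b\subseteq S^*$.*

*Proof.* Suppose that the top level of $b$ lies in $U(m-1)$ and that $U'\in[b,U]$. Then there is $U''\in[r_m(U),U]$ with $[b,U'']=[b,U']$. To build it, keep $r_m(U)$ and follow $U'$ above the top nodes of $b$. Above the other nodes of $U(m-1)$, continue inside $U$ on the same levels as $U'$.

Start with $U\in[a,S]$ such that $[a,U]$ has $P_a$. At stage $m=|a|+1,|a|+2,\dots$, consider in turn the finitely many $b$ with $a\sqsubseteq b\subseteq U$ whose top level lies in $U(m-1)$. By the hypothesis and the previous paragraph, we can shrink $U$, keeping its first $m$ levels, so that $[b,U]$ has $P_b$. The trees converge to a tree $S^*$ contained in all of them. Every relevant $b$ is treated at some stage. ∎

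*Proof of Theorem 1.* Call a set *completely Ramsey* if it satisfies the conclusion of Theorem 1. This class is closed under complements. It contains each of the countably many basic open sets $[b,W]$: choose $S'\in[a,S]$ whose levels after $a$ are higher than all nodes of $b$. It remains to treat a union $\mathcal Z=\bigcup_n\mathcal Z_n$ of completely Ramsey sets. Fix a nonempty $[a,S]$.

For a stem $b\subseteq U$, say that $U$ *accepts* $b$ if $[b,U]\subseteq\mathcal Z$. Say that $U$ *rejects* $b$ if no member of $[b,U]$ accepts $b$. Both verdicts pass to smaller trees containing $b$. By Lemma 7, we may shrink $S$ so that it accepts or rejects each $b$ with $a\sqsubseteq b\subseteq S$.

Let $a\sqsubseteq b\subseteq U\subseteq S$. Consider the parts of $U$ above the immediate $W$-successors of the top nodes of $b$, or $U$ itself if $b=\emptyset$. The one-level extensions of $b$ in $U$ correspond to the level product of these trees. By Corollary 6, there is $U'\in[b,U]$ in which all one-level extensions of $b$ have the same verdict. By Lemma 7, we may shrink $S$ again so that this holds in $S$ for every $b$ with $a\sqsubseteq b\subseteq S$.

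If $S$ accepts $a$, we are done. Otherwise it rejects $a$. A tree that accepts all one-level extensions of $b$ accepts $b$. So, by induction on $|b|$, the tree $S$ rejects every $b$ with $a\sqsubseteq b\subseteq S$.

Now let $a\sqsubseteq b\subseteq U\subseteq S$ and $n=|b|-|a|$. Since $\mathcal Z_n$ is completely Ramsey and $b$ is rejected, some $U'\in[b,U]$ satisfies $[b,U']\cap\mathcal Z_n=\emptyset$. Lemma 7 gives $S^*\in[a,S]$ such that

$$[b,S^*]\cap\mathcal Z_{|b|-|a|}=\emptyset\qquad\text{whenever }a\sqsubseteq b\subseteq S^*.$$

Each $U\in[a,S^*]$ belongs to $[r_{|a|+n}(U),S^*]$ for every $n$, and hence to no $\mathcal Z_n$. Thus $[a,S^*]\cap\mathcal Z=\emptyset$. ∎
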